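\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Robust Multiple Stopping without Subadditivity ---\\ Pathwise Duality in Discrete and Continuous Time}
\author{Claude}
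\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove pathwise dual representations of optimal multiple stopping problems for every dynamic monetary utility functional. In discrete time, this removes subadditivity and sensitivity from the duality theorem of Laeven, Schoenmakers, Schweizer and Stadje. The dual payoff is evaluated by a functional tilted by the dual martingales. Some such change is unavoidable: the original functional can be kept if and only if it is subadditive. In continuous time, we obtain duality for bounded right upper semicontinuous rewards, any number of rights and arbitrary refraction periods. No convexity, domination, strict monotonicity or continuity under monotone limits is assumed, and a Doob--Meyer decomposition need not exist. The dual payoff can be brought almost surely within any $\eps>0$ of the value. It can be made equal to the value if the functional is continuous from above. Counterexamples show that the remaining regularity hypotheses cannot be dropped.
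\end{abstract}

\noindent\textbf{Keywords:} Multiple stopping; Pathwise duality; Nonlinear expectations; Ambiguity; Refraction periods.\\[2mm]
\noindent\textbf{AMS Subject Classification:} \textit{Primary}: 60G40; 49L20; \textit{Secondary}: 60G07; 91B06.

\section{Introduction}

The subject of this paper is duality for the stopping problem
\begin{equation}\label{eq:problem}
Y_t^{L}:=\esssup_{t\le\tau_1<\cdots<\tau_L}\rho_t\Big(\sum_{k=1}^L H_{\tau_k}\Big),\qquad t=0,\dots,T,
\end{equation}
and for its continuous-time counterpart. Here $H$ is an adapted reward, $L$ is the number of exercise rights, and $\rho$ is a dynamic monetary utility functional (DMU), that is, a monotone, translation invariant and time-consistent conditional evaluation.

Laeven, Schoenmakers, Schweizer and Stadje \cite[Theorem 3.1]{LSSS} treat subadditive $\rho$. They show that $Y^L_t$ is the minimum of $\rho_t(\Theta)$ over $L$-tuples of $\rho$-martingales, where the dual payoff $\Theta$ is a pathwise maximum of rewards less martingale increments. If $\rho$ is also sensitive, then $\Theta=Y^L_t$ almost surely at the Doob martingales. Subadditivity excludes entropic preferences and the lower expectation of an ambiguity averse holder. The authors state in \cite[Remark 3.3]{LSSS} that they do not expect a theorem of this kind without it.

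Our first result, Theorem~\ref{th:disc}, is such a theorem for every DMU. It keeps the dual payoff and the martingales of \cite{LSSS}, and evaluates $\Theta$ by a DMU that is tilted by those martingales. Under subadditivity the new upper bound is never larger than the old one. Theorem~\ref{th:nec} identifies the precise obstruction: if the evaluation must be $\rho$ itself, then subadditivity is necessary, whichever pathwise functional is put in place of $\Theta$. These discrete-time proofs are short.

Our second and main result, Theorem~\ref{th:cont}, concerns continuous time. There the usual source of optimal martingales, the Doob--Meyer decomposition, fails for general DMUs. We start instead from a constant claim that dominates the reward, and lower it in small steps on the paths where it has not come close to the reward. After finitely many steps it comes close on every path. Since the procedure is finite, it requires no convergence theorem for $\rho$. The outcome is, for each right, a field of martingales indexed by the time of the previous exercise. With one right, a single martingale suffices. With two rights, fields are in general indispensable (Proposition~\ref{prop:sharp}).

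Additive duality for linear expectations is due to Rogers \cite{R02} and Haugh and Kogan \cite{HK04}, with a precursor in Davis and Karatzas \cite{DK94}. Schoenmakers \cite{S12} extended it to multiple stopping. Martingales indexed by earlier exercise dates appear in Bender, Schoenmakers and Zhang \cite{BSZ15}, and Bender \cite{B11} treats refraction periods in continuous time. All these papers use linear expectations. For general DMUs in discrete time, Kr\"atschmer and Schoenmakers \cite{KS10} have a dual formula for one right, to which our tilted formula reduces when $L=1$. Li \cite{Li} and Grigorova, Quenez and Yuan \cite{GQY} study the primal side of nonlinear multiple stopping.

The closest continuous-time result is that of Bouhadou, Lamhadoul and Ouknine \cite{BLO}. Building on Jamshidian's domineering claims \cite{J07}, they prove duality for one right under a Lipschitz BSDE in a Brownian--Poisson filtration, using reflected BSDEs. They allow square-integrable rewards and drivers that are not translation invariant, so their setting is not contained in ours. The idea of representing a Snell envelope by a running supremum of levels, and of varying a floor on the reward, comes from Bank and El Karoui \cite{BEK} and from the Max-Plus decomposition of El Karoui and Meziou \cite{EKM}. Our construction is a nonlinear, finite-level relative of that decomposition.

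Section~\ref{sec:setup} describes the setting. Section~\ref{sec:disc} gives the discrete-time results and Section~\ref{sec:cont} the continuous-time results. The proofs are collected in the Appendix.

\section{Robust Optimal Multiple Stopping}\label{sec:setup}

\subsection{Basic Notions}

Let $(\Omega,(\F_t)_{t=0,\dots,T},\mathbb P)$ be a filtered probability space. Let $\X\subset L^0(\F_T)$ be a vector lattice that contains the constants and is stable under multiplication by indicators. Relations between random variables hold almost surely. As in \cite{KS10,LSSS}, a \emph{DMU} is a family of maps $\rho_t:\X\to\X\cap L^0(\F_t)$ with the following properties:
\begin{enumerate}
\item[(C1)] $\rho_t(X)\le\rho_t(X')$ if $X\le X'$;
\item[(C2)] $\rho_t(1_AX)=1_A\rho_t(X)$ for $A\in\F_t$;
\item[(C3)] $\rho_s\circ\rho_t=\rho_s$ for $s\le t$;
\item[(C4)] $\rho_t(X+Z)=\rho_t(X)+Z$ for $\F_t$-measurable $Z\in\X$.
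\end{enumerate}
The two further hypotheses of \cite[Theorem 3.1]{LSSS}, which we do \emph{not} impose, are:
\begin{enumerate}
\item[(P1)] $\rho_t(X+X')\le\rho_t(X)+\rho_t(X')$ (\emph{subadditivity});
\item[(P2)] $X\le0$ and $\rho_t(X)\ge0$ imply $X=0$ (\emph{sensitivity}).
\end{enumerate}
By (C2), $\rho_t(0)=0$. By (C1) and (C2), if $X\le X'$ on $A\in\F_t$, then $\rho_t(X)\le\rho_t(X')$ on $A$. We call this \emph{locality}. The \emph{envelope} of $\rho$ is
\begin{equation}\label{eq:env}
\hr_t(X):=\esssup_{Z\in\X}\big(\rho_t(X+Z)-\rho_t(Z)\big)\in(-\infty,\infty].
\end{equation}
It is the smallest functional that dominates $\rho$ in the sense familiar from \cite{CHMP}. It is monotone, it fixes $\F_t$-measurable variables, and $\hr\ge\rho$. Equality $\hr=\rho$ holds if and only if (P1) does.

A \emph{$\rho$-martingale} is an adapted $\X$-valued process $M$ with $\rho_t(\Delta M_{t+1})=0$ for $t<T$, where $\Delta M_{t+1}:=M_{t+1}-M_t$. We write $\mathcal M$ for the set of $L$-tuples $\bM=(M^1,\dots,M^L)$ of $\rho$-martingales starting at $0$, and put $M^0:=0$.

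\subsection{The Stopping Problem}

Let $H$ be adapted and $\X$-valued. For $j>T$ set $H_j:=0$, $\F_j:=\F_T$ and $M_j:=M_T$, so that unused rights lapse. Define $Y^l$ by \eqref{eq:problem} with $l$ rights. For $\bM\in\mathcal M$, the \emph{dual payoff} is
\[
\Theta^l_t(\bM):=\max_{t\le j_1<\cdots<j_l}\sum_{k=1}^l\big(H_{j_k}+M^{l-k+1}_{j_{k-1}}-M^{l-k+1}_{j_k}\big),\qquad j_0:=t.
\]
Put $Y^0=\Theta^0=0$. The following recursions are standard; see \cite{KS10,LSSS}.

\begin{lemma}\label{lem:rec}
For every DMU and $1\le l\le L$, we have $Y^l_T=\Theta^l_T=H_T^+$ and, for $t<T$,
\begin{align}
Y^l_t&=\max\big[H_t+\rho_t(Y^{l-1}_{t+1}),\ \rho_t(Y^l_{t+1})\big],\label{eq:bell}\\
\Theta^l_t&=\max\big[H_t+\Theta^{l-1}_{t+1}-\Delta M^{l-1}_{t+1},\ \Theta^l_{t+1}-\Delta M^l_{t+1}\big].\label{eq:rec}
\end{align}
\end{lemma}

The \emph{Doob martingales} $\bM^*\in\mathcal M$ are defined by $\Delta M^{*l}_{t+1}:=Y^l_{t+1}-\rho_t(Y^l_{t+1})$. If the first right must be used by time $T$, one replaces $H_T^+$ by $H_T$ for $l=L$. Theorem~\ref{th:disc} and its proof are unaffected.

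\subsection{Examples}

The following DMUs need not be subadditive.
\begin{enumerate}
\item[(A.)] The entropic functional $\rho_t(X)=\gamma^{-1}\log\E[e^{\gamma X}\mid\F_t]$, $\gamma\ne0$, on $L^\infty$.
\item[(B.)] The lower expectation $\rho_t(X)=\essinf_{\mathbb Q\in\mathcal Q}\E_{\mathbb Q}[X\mid\F_t]$ on $L^\infty$, for a pasting-stable set $\mathcal Q$ of equivalent priors. Here $\hr$ is at most the upper expectation.
\item[(C.)] Brownian $g$-expectations on $L^2$, with $g(t,0)=0$ and $g(t,\cdot)$ Lipschitz with constant $\mu$.
\end{enumerate}

\section{Pathwise Duality in Discrete Time}\label{sec:disc}

\subsection{Pathwise Dual Representation}

For $\bM\in\mathcal M$, define the \emph{tilted functional} by $\rho^{\bM}_T(X):=X$ and
\begin{equation}\label{eq:tilt}
\rho^{\bM}_t(X):=\max_{1\le l\le L}\rho_t\big(\rho^{\bM}_{t+1}(X)+\Delta M^l_{t+1}\big),\qquad t<T.
\end{equation}
It is again a DMU, and it does not involve the reward.

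\begin{theorem}\label{th:disc}
Let $\rho$ satisfy (C1)--(C4). For every reward $H$, every $L$ and every $t$:
\begin{itemize}
\item[(i)] each $\bM\in\mathcal M$ gives the upper bounds
\[
Y^L_t\le\rho^{\bM}_t\big(\Theta^L_t(\bM)\big)\le\hr_t\big(\Theta^L_t(\bM)\big);
\]
\item[(ii)] the Doob martingales satisfy $\Theta^L_t(\bM^*)=Y^L_t$ almost surely;
\item[(iii)] consequently,
\[
Y^L_t=\min_{\bM\in\mathcal M}\rho^{\bM}_t\big(\Theta^L_t(\bM)\big)=\min_{\bM\in\mathcal M}\hr_t\big(\Theta^L_t(\bM)\big).
\]
\end{itemize}
\end{theorem}

Under (P1) we have $\hr=\rho$, so this contains \cite[Theorem 3.1]{LSSS}. For $L=1$, the tilted bound is $\rho_t(\max_j(H_j+M_T-M_j))$, the bound of \cite{KS10}.

\begin{remark}\rm
The tilted bound is built from finitely many sums, maxima and applications of the $\rho_j$. It is therefore continuous in $\bM$ for every lattice norm in which the $\rho_j$ are continuous. This is an advantage over $\hr$, which in Example (A.) is the conditional essential supremum.
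\end{remark}

\subsection{The Role of Subadditivity}

By a \emph{pathwise functional} we mean a map $\Phi:\Omega\times\mathbb R^{T+1}\times\mathbb R^{L(T+1)}\to\mathbb R$ such that $\Phi(H,\bM):=\Phi(\cdot,H(\cdot),\bM(\cdot))$ lies in $\X$ for all $H$ and $\bM$. It may depend on $\rho$.

\begin{theorem}\label{th:nec}
Let $\rho$ be a DMU on $\X=L^\infty$, and fix $L$ and $t$.
\begin{itemize}
\item[(i)] Let $\pi:L^\infty\to L^0$ commute with the addition of constants. If $Y^L_t\le\pi(\Theta^L_t(\bM))$ for all $H\ge0$ and $\bM\in\mathcal M$, then $\pi\ge\hr_t$.
\item[(ii)] The map $\rho_t$ is subadditive if and only if there is a pathwise functional $\Phi$ such that, for all $H\ge0$ and $\bM\in\mathcal M$,
\[
Y^L_t\le\rho_t\big(\Phi(H,\bM)\big)\qquad\text{and}\qquad\Phi(H,\bM^*)=Y^L_t.
\]
\end{itemize}
\end{theorem}

Thus $\hr$ is the best evaluation that does not depend on the martingales. For Lipschitz DMUs, the evaluation can be reduced to two ordinary moments.

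\begin{corollary}\label{cor:mom}
Let $\X=L^2$, let $\F_0$ be trivial, and suppose that $|\rho_0(X)-\rho_0(X')|\le\mathcal K\|X-X'\|_2$. Then
\[
Y^L_0=\min_{\bM\in\mathcal M}\Big\{\E\big[\Theta^L_0(\bM)\big]+\sqrt{(\mathcal K^2-1)\operatorname{Var}\big(\Theta^L_0(\bM)\big)}\Big\}.
\]
\end{corollary}

In Example (C.) one may take $\mathcal K^2=e^{\mu^2T}$; cf.\ \cite[Proposition 5.7]{LSSS}. Once the martingales are chosen, this bound requires no further BSDE, in contrast to the upper bounds of \cite[Section 5]{LSSS}.

\section{Pathwise Duality in Continuous Time}\label{sec:cont}

\subsection{Basic Notions}

Time now runs through $[0,\infty]$. The filtration satisfies the usual conditions, $\F_\infty=\F$, and stopping times take values in $[0,\infty]$. A \emph{continuous-time DMU} assigns to each $X\in L^\infty$ a right-continuous adapted process $\rho_\cdot(X)$, such that (C1)--(C4) hold with stopping times in place of deterministic times. In particular, $\rho_\infty(X)=X$. The processes $\rho_\cdot(X)$ are the \emph{$\rho$-martingales}, and $\hr_\sigma$ is defined by \eqref{eq:env}.

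We call $\rho$ \emph{continuous from above} if $X_n\downarrow X$ a.s., with $X_n,X\in L^\infty$, implies $\rho_\sigma(X_n)\downarrow\rho_\sigma(X)$ for every stopping time $\sigma$. Continuity \emph{from below} is defined with increasing limits. A process $U$ is \emph{right upper semicontinuous} (r.u.s.c.) if $\limsup_{u\downarrow t}U_u\le U_t$ for all $t<\infty$.

Fix bounded optional rewards $H^1,\dots,H^L$ and lags $\delta_1,\dots,\delta_L\in[0,\infty)$. For a stopping time $\sigma$, let
\begin{equation}\label{eq:contproblem}
Y_\sigma:=\esssup\Big\{\rho_\sigma\Big(\sum_{k=1}^LH^k_{\tau_k}\Big):\ \tau_0=\sigma,\ \tau_k\ge\tau_{k-1}+\delta_k\text{ stopping times}\Big\}.
\end{equation}
A swing option has $H^k=H$, $\delta_1=0$ and $\delta_2=\cdots=\delta_L>0$. A finite maturity $T$ is modelled by $H_t=0$ for $t>T$. Our only standing hypothesis is:
\begin{enumerate}
\item[(R)] the rewards are r.u.s.c., \emph{or} $\rho$ is continuous from below.
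\end{enumerate}

A \emph{martingale field with lag $\delta$} is a bounded, jointly measurable family $N_{s,t}$, $s+\delta\le t\le\infty$, such that for all stopping times $\sigma$ and $\tau\ge\sigma+\delta$,
\begin{equation}\label{eq:field}
\rho_\sigma(N_{\sigma,\infty})=0,\qquad N_{\sigma,\tau}=\rho_\tau(N_{\sigma,\infty}).
\end{equation}
The increments $N_{s,t}=M_t-M_s$ of a $\rho$-martingale are an example. Let $\mathcal N$ be the set of tuples $\bN=(N^1,\dots,N^L)$ in which $N^k$ is a field with lag $\delta_k$. The dual payoff is the pathwise supremum
\[
\Theta_\sigma(\bN):=\sup\Big\{\sum_{k=1}^L\big(H^k_{t_k}-N^k_{t_{k-1},t_k}\big):\ t_0=\sigma,\ t_{k-1}+\delta_k\le t_k\le\infty\Big\}.
\]
It is measurable by the projection theorem.

\subsection{Pathwise Dual Representation}

\begin{theorem}\label{th:cont}
Let $\rho$ be a continuous-time DMU and assume (R).
\begin{itemize}
\item[(i)] For every stopping time $\sigma$,
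\[
Y_\sigma=\essinf_{\bN\in\mathcal N}\hr_\sigma\big(\Theta_\sigma(\bN)\big).
\]
Under (P1), $\hr$ may be replaced by $\rho$.
\item[(ii)] For every $\eps>0$ there is $\bN\in\mathcal N$ such that, for every stopping time $\sigma$,
\[
|\Theta_\sigma(\bN)-Y_\sigma|\le\eps\qquad\text{almost surely}.
\]
\item[(iii)] If $\rho$ is continuous from above, there is $\bN^*\in\mathcal N$ with $\Theta_\sigma(\bN^*)=Y_\sigma$ almost surely for every $\sigma$. The infimum in (i) is then attained.
\end{itemize}
\end{theorem}

For one right, neither fields nor the envelope are needed.

\begin{corollary}\label{cor:single}
Assume (R), $L=1$ and $\delta_1=0$, and fix $\sigma$. Then
\[
Y_\sigma=\essinf_{M}\rho_\sigma\Big(\sup_{t\ge\sigma}(H_t+M_\infty-M_t)\Big),
\]
where $M$ ranges over the $\rho$-martingales. For every $\eps>0$, some $\rho$-martingale satisfies
\[
\Big|\sup_{t\ge\sigma}(H_t+M_\sigma-M_t)-Y_\sigma\Big|\le\eps\qquad\text{almost surely}.
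\]
If $\rho$ is continuous from above, one may take $\eps=0$.
\end{corollary}

\subsection{Sharpness}

Three natural strengthenings of Theorem~\ref{th:cont} are false.

\begin{proposition}\label{prop:sharp}
In each statement below, all lags are zero.
\begin{itemize}
\item[(i)] Without continuity from above, the infimum in Theorem~\ref{th:cont}(i) need not be attained. This occurs with $L=1$, a right-continuous reward, and a DMU satisfying (P1) and (P2).
\item[(ii)] Without (R), there can be a duality gap, even if $L=1$ and $\rho$ is continuous from above.
\item[(iii)] For $L=2$, parts (ii) and (iii) of Theorem~\ref{th:cont} can fail if fields are restricted to increments of $\rho$-martingales, even unbounded ones. This occurs with right-continuous rewards and a DMU that is continuous from above.
\end{itemize}
\end{proposition}

\appendix

\section{Proofs for Sections \ref{sec:setup} and \ref{sec:disc}}

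\begin{proof}[Proof of Lemma \ref{lem:rec}]
The terminal values are clear. Separating $j_1=t$ from $j_1>t$ gives \eqref{eq:rec}.

We prove \eqref{eq:bell}, together with the existence of optimal stopping vectors, by backward induction. Take a vector of $l$ stopping times starting at $t$. On $\{\tau_1=t\}$, its last $l-1$ entries agree with a vector starting at $t+1$. On $\{\tau_1>t\}$, all $l$ entries do. Locality, (C3) and (C4) bound its value by the right side of \eqref{eq:bell}. To attain the bound, exercise at $t$ exactly where the first term is the larger one, and continue optimally from $t+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:disc}]
Properties (C1)--(C4) of $\rho^\bM$ follow from \eqref{eq:tilt} by backward induction, using locality and $\rho_t(\Delta M^l_{t+1})=0$.

(i) We show $Y^l_t\le\rho^\bM_t(\Theta^l_t)$ for all $l\le L$ by backward induction on $t$. There is equality at $T$. Assume the inequality at $t+1$. For $l\ge1$, (C1), (C4) and \eqref{eq:tilt} give
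\[
\rho_t(Y^l_{t+1})\le\rho_t\Big(\rho^\bM_{t+1}\big(\Theta^l_{t+1}-\Delta M^l_{t+1}\big)+\Delta M^l_{t+1}\Big)\le\rho^\bM_t\big(\Theta^l_{t+1}-\Delta M^l_{t+1}\big).
\]
For $l=0$ the two outer terms vanish. Insert these bounds for $l$ and $l-1$ into \eqref{eq:bell}. By \eqref{eq:rec} and the monotonicity and translation invariance of $\rho^\bM_t$, each term of the maximum is at most $\rho^\bM_t(\Theta^l_t)$.

For the second inequality, we claim that for each $X$ and $t$ there is $Z_t\in\X$ with
\[
\rho_t(Z_t)=0,\qquad\rho^\bM_t(X)=\rho_t(X+Z_t).
\]
Take $Z_T=0$ and $Z_t=Z_{t+1}+\Delta M^\lambda_{t+1}$, where $\lambda$ is an $\F_t$-measurable maximizer in \eqref{eq:tilt}. Both identities follow inductively from (C3), (C4) and locality. Hence $\rho^\bM_t\le\hr_t$.

(ii) By definition, $Y^l_{t+1}-\Delta M^{*l}_{t+1}=\rho_t(Y^l_{t+1})$ for all $l\ge0$. So $Y$ solves the recursion \eqref{eq:rec} for $\bM^*$, with the same terminal values as $\Theta(\bM^*)$.

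(iii) Combine (i) and (ii), noting that $\hr_t(Y^L_t)=Y^L_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Let $X,Z\in L^\infty$ with $\rho_t(Z)=0$. By (C4), such $Z$ suffice in \eqref{eq:env}. Put $M_j:=\rho_j(Z)$, which vanishes for $j\le t$, and $\bM:=(M,\dots,M)$. Fix $c\ge\|X\|_\infty+\|Z\|_\infty$. Define a reward $H^X$ by $H^X_T:=X+Z+c\ge0$ and $H^X_j:=0$ for $j\ne T$. Its value is
\begin{equation}\label{eq:europ}
Y^L_t=\rho_t(X+Z)+c.
\end{equation}

(i) The martingale terms in $\Theta^L_t(\bM)$ add up to $-M_{j_L}$. A choice of dates that includes $T$ therefore yields $X+c$. Every other choice yields at most $\|Z\|_\infty\le X+c$. Thus $\Theta^L_t(\bM)=X+c$, and \eqref{eq:europ} gives $\rho_t(X+Z)\le\pi(X)$. Take the supremum over $Z$.

(ii) If $\rho_t$ is subadditive, Theorem~\ref{th:disc} allows $\Phi=\Theta^L_t$. Conversely, let $\Phi$ be as stated, and let $X$ take finitely many values, each with positive probability. For each such value $x$, the reward $H^x$ has $Y^l_j=x+c+M_j$ for all $l\ge1$ and $j\le T$. Its Doob martingales are therefore $\bM$, and $\Phi(H^x,\bM)=x+c$. On $\{X=x\}$, the paths of $H^X$ and $H^x$ coincide. Hence $\Phi(H^X,\bM)=X+c$, and \eqref{eq:europ} gives
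\[
\rho_t(X+Z)\le\rho_t(X).
\]
By (C1) and (C4), $\rho_t$ is $1$-Lipschitz on $L^\infty$, so this extends to all bounded $X$. Thus $\hr_t=\rho_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mom}]
Testing with constants shows that $\mathcal K\ge1$. For $y\in\mathbb R$, (C4) and the Lipschitz bound give $\hr_0(X)\le y+\mathcal K\|X-y\|_2$. With $y=\E[X]-a$, the right side is
\[
\E[X]-a+\mathcal K\sqrt{\operatorname{Var}(X)+a^2}.
\]
Its infimum over $a$ is $\E[X]+\sqrt{(\mathcal K^2-1)\operatorname{Var}(X)}$. Apply Theorem~\ref{th:disc}(i) and (ii).
\end{proof}

\section{Proofs for Section \ref{sec:cont}}

\subsection{Auxiliary Results}

Pathwise statements are understood outside a single null set. We use the projection, debut and optional section theorems \cite{DM}. In particular, an inequality between optional processes that holds at every stopping time holds pathwise. We also use the aggregation theorem of Dellacherie and Lenglart \cite[Theorem 4]{DL}; see \cite{GIOQ} for its use in nonlinear stopping.

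\begin{lemma}[Dellacherie--Lenglart]\label{lem:DL}
Let $(Z(\sigma))$ be a uniformly bounded family, indexed by stopping times, with $Z(\sigma)$ measurable with respect to $\F_\sigma$. Suppose that $Z(\sigma)=Z(\sigma')$ on $\{\sigma=\sigma'\}$, and that $\limsup_nZ(\sigma_n)\le Z(\sigma)$ whenever $\sigma_n\downarrow\sigma$. Then there is an optional r.u.s.c.\ process $Z$ with $Z_\sigma=Z(\sigma)$ for all $\sigma$.
\end{lemma}

We apply this to families $Z(\sigma)=\rho_\sigma(\xi_\sigma)$, where $\xi$ is a bounded measurable process, not necessarily adapted. The first condition then holds by locality. If $\xi_s$ is nonincreasing in $s$, the second condition holds too, because
\begin{equation}\label{eq:usc}
\rho_{\sigma_n}(\xi_{\sigma_n})\le\rho_{\sigma_n}(\xi_\sigma)\longrightarrow\rho_\sigma(\xi_\sigma).
\end{equation}

The next lemma is the only place where (R) is used directly.

\begin{lemma}\label{lem:exercise}
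Let $U$ be a bounded optional reward for which (R) holds. Let $M$ be a $\rho$-martingale, $\sigma$ a stopping time and $\eps\ge0$. Suppose that the set
\[
\Gamma:=\{t\in[\sigma,\infty]:M_t\le U_t+\eps\}
\]
is almost surely nonempty. Then for each $\eta>0$ there is a stopping time $\tau\ge\sigma$ with $\rho_\sigma(U_\tau)\ge M_\sigma-\eps-\eta$.
\end{lemma}

\begin{proof}
Let $D$ be the debut of $\Gamma$. Then $\rho_\sigma(M_D)=M_\sigma$ by (C3). If $U$ is r.u.s.c., then $\Gamma$ is closed under decreasing limits. So $D\in\Gamma$, and $\tau=D$ works.

Now let $\rho$ be continuous from below. The section theorem gives stopping times $\tau_n$ that lie in $\Gamma\cap[D,D+1/n]$ when finite, with $\mathbb P(D<\infty=\tau_n)\le2^{-n}$. On $\{D<\infty\}$, the Borel--Cantelli lemma and right-continuity of $M$ give $\liminf_nU_{\tau_n}\ge M_D-\eps$. On $\{D=\infty\}$ the same holds, since $\tau_n=\infty\in\Gamma$. Continuity from below, applied to $\inf_{m\ge n}U_{\tau_m}$, yields
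\[
\liminf_n\rho_\sigma(U_{\tau_n})\ge M_\sigma-\eps.
\]
Let $\nu$ be the first $n$ with $\rho_\sigma(U_{\tau_n})\ge M_\sigma-\eps-\eta$. It is $\F_\sigma$-measurable, so $\tau_\nu$ is a stopping time. It has the required property by locality.
\end{proof}

\subsection{The Level Construction}

Fix an optional reward $U$ for which (R) holds, with $|U|\le K$ and $K>0$. Let $U^{[m]}$ equal $U$ on $[0,\infty)$ and $U_\infty\vee m$ at $\infty$. Put
\[
V^m(\sigma):=\esssup_{\tau\ge\sigma}\rho_\sigma\big(U^{[m]}_\tau\big).
\]
Fix $n\ge1$, and define a step size, levels and tolerances by
\[
h:=\frac{2K}{n},\qquad m_i:=K-ih,\qquad\eps_i:=h+\frac{ih}{n},\qquad0\le i\le n.
\]
The strict increase of the tolerances will let us compare different values of $n$.

We define processes $\xi^i,W^i$ for $i\le n$, and optional sets $\Gamma_i\subset[0,\infty]\times\Omega$ for $i<n$, recursively. Suppose that $\Gamma_0,\dots,\Gamma_{i-1}$ are given. For $s\le t$, let $J_i(s,t)$ be the least $j<i$ such that $\Gamma_j$ meets $[s,t]$, and let $J_i(s,t)=i$ if there is no such $j$. Set
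\begin{equation}\label{eq:levels}
\xi^i_s:=m_{J_i(s,\infty)},\qquad W^i_\sigma:=\rho_\sigma(\xi^i_\sigma),\qquad\Gamma_i:=\{W^i<U+\eps_{i+1}\}.
\end{equation}
Finally, put
\[
F^i_{s,t}:=W^{J_i(s,t)}_t,\qquad s\le t.
\]

These objects are well defined. An optional set $\Gamma$ meets $[s,t]$ if and only if it contains $s$, contains $t$, or meets $[p,q]$ for some rationals $s<p<q<t$. The event that it meets $[p,q]$ belongs to $\F_q$. Hence $J_i$ is jointly measurable, and $J_i(\sigma,\cdot)$ is optional on $[\sigma,\infty]$. Moreover, $\xi^i_s$ is nonincreasing in $s$. So \eqref{eq:usc} and Lemma~\ref{lem:DL} provide $W^i$ as an optional r.u.s.c.\ process.

\begin{lemma}\label{lem:levels}
For $0\le i\le n$, the following hold.
\begin{itemize}
\item[(a)] $F^i_{\sigma,\tau}=\rho_\tau(\xi^i_\sigma)$ for stopping times $\sigma\le\tau$. Pathwise, $F^i_{s,s}=W^i_s$, and $F^i_{\sigma,\cdot}=\rho_\cdot(\xi^i_\sigma)$ on $[\sigma,\infty]$.
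\item[(b)] $W^0\ge W^1\ge\cdots\ge W^n\ge U$. In particular, the sets $\Gamma_j$ increase with $j$, and $F^i_{s,t}\ge U_t$.
\item[(c)] Pathwise, for every $s$ there is $t\ge s$ with $F^i_{s,t}\le U^{[m_i]}_t+\eps_i$.
\item[(d)] $V^{m_i}(\sigma)\le W^i_\sigma\le V^{m_i}(\sigma)+\eps_i$ for every stopping time $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $J_i(s,\infty)=J_i(s,t)\wedge J_i(t,\infty)$, and $J_j=j\wedge J_i$ for $j\le i$. Thus $\xi^i_\sigma=\xi^j_\tau$ on the event $\{J_i(\sigma,\tau)=j\}\in\F_\tau$. On that event, locality gives $\rho_\tau(\xi^i_\sigma)=W^j_\tau=F^i_{\sigma,\tau}$. The pathwise statements follow because the processes involved are optional.

(b) We have $W^0=K\ge U$. Suppose that $W^i\ge U$ for some $i<n$. By construction,
\[
\xi^i-h\le\xi^{i+1}\le\xi^i,\qquad\text{and}\qquad\xi^{i+1}_s=\xi^i_s\ \text{ whenever }s\in\Gamma_i.
\]
In particular, $W^{i+1}\le W^i$. Let $\sigma$ be a stopping time. On the event $\{\sigma\in\Gamma_i\}\in\F_\sigma$, locality gives $W^{i+1}_\sigma=W^i_\sigma\ge U_\sigma$. On its complement,
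\[
W^{i+1}_\sigma\ge W^i_\sigma-h\ge U_\sigma+\eps_{i+1}-h\ge U_\sigma.
\]
Hence $W^{i+1}\ge U$.

(c) Let $j:=J_i(s,\infty)$. If $j<i$, choose $t\in\Gamma_j\cap[s,\infty]$. Then $J_i(s,t)=j$, so
\[
F^i_{s,t}=W^j_t<U_t+\eps_{j+1}\le U_t+\eps_i.
\]
If $j=i$, then also $J_i(\infty,\infty)=i$. In that case $F^i_{s,\infty}=W^i_\infty=\xi^i_\infty=m_i\le U^{[m_i]}_\infty$.

(d) Let $M:=\rho_\cdot(\xi^i_\sigma)$, so that $M_\sigma=W^i_\sigma$. By (a), (b) and $M_\infty=\xi^i_\sigma\ge m_i$, we have $M\ge U^{[m_i]}$ on $[\sigma,\infty]$. This gives the first inequality. The second follows from (a), (c) and Lemma~\ref{lem:exercise}, applied to $U^{[m_i]}$.
\end{proof}

\subsection{One Exercise Right}

\begin{proposition}\label{prop:one}
Let $U$ be a bounded optional reward for which (R) holds. There is a bounded optional r.u.s.c.\ process $S$ with $S_\sigma=\esssup_{\tau\ge\sigma}\rho_\sigma(U_\tau)$ for all $\sigma$. It has the following properties.
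\begin{itemize}
\item[(a)] For all $\sigma$ and $\eta>0$, some stopping time $\tau\ge\sigma$ satisfies $\rho_\sigma(U_\tau)\ge S_\sigma-\eta$.
\item[(b)] $\rho_\sigma(S_{\sigma'})\le S_\sigma$ for $\sigma\le\sigma'$.
\item[(c)] For every $\eps>0$ there is a martingale field $N$ with lag $0$ such that, pathwise,
\begin{equation}\label{eq:one}
\Big|\sup_{t\ge s}(U_t-N_{s,t})-S_s\Big|\le\eps\qquad\text{for all }s\in[0,\infty].
\end{equation}
Moreover, $N_{\sigma,\cdot}$ is optional on $[\sigma,\infty]$ for every $\sigma$.
\item[(d)] If $\rho$ is continuous from above, then (c) also holds with $\eps=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\xi^{(n)},W^{(n)},F^{(n)}$ for the last stage, $i=n$, of the construction with $n$ steps. At that stage $m_n=-K$, $U^{[m_n]}=U$ and $\eps_n=4K/n$. The process $S:=\inf_nW^{(n)}$ is optional and r.u.s.c. By Lemma~\ref{lem:levels}(d), it has the stated value at each stopping time, and
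\[
S\le W^{(n)}\le S+4K/n.
\]

(a) Take $n$ large and apply Lemma~\ref{lem:exercise} to $\rho_\cdot(\xi^{(n)}_\sigma)$. Its hypothesis holds with $\eps=4K/n$, by Lemma~\ref{lem:levels}(a) and (c).

(b) Apply (a) at $\sigma'$. For the resulting $\tau$, we get $\rho_\sigma(S_{\sigma'})\le\rho_\sigma(U_\tau)+\eta\le S_\sigma+\eta$.

(c) If $4K/n\le\eps$, then Lemma~\ref{lem:levels} shows that $F=F^{(n)}$ satisfies
\begin{equation}\label{eq:three}
F_{\sigma,\tau}=\rho_\tau(F_{\sigma,\infty}),\qquad0\le\inf_{t\ge s}(F_{s,t}-U_t)\le\eps,\qquad0\le F_{s,s}-S_s\le\eps.
\end{equation}
Put $N_{s,t}:=F_{s,t}-F_{s,s}$. The first relation gives \eqref{eq:field}. The other two give \eqref{eq:one}, since
\[
\sup_{t\ge s}(U_t-N_{s,t})=F_{s,s}-\inf_{t\ge s}(F_{s,t}-U_t).
\]

(d) We compare the constructions with $n$ and $n':=2n^2$ steps. Objects of the second carry primes, so $2h'=h/n$. Let $i<n$ and $i':=2ni$. Then $m'_{i'}=m_i$, and Lemma~\ref{lem:levels}(d) gives $W^i\le(W')^{i'}+\eps_i$. The primed tolerances are at most $2h'$. Therefore, on $\Gamma'_{i'}$,
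\[
W^i<U+2h'+\eps_i=U+\eps_{i+1}.
\]
That is, $\Gamma'_{i'}\subset\Gamma_i$.

Suppose that $\xi^{(n')}_s\ge m_i$. As the sets $\Gamma'_j$ increase, $\Gamma'_{i'}$ meets $[s,\infty]$. Then so does $\Gamma_i$, whence $\xi^{(n)}_s\ge m_i$. This holds for all $i<n$, so $\xi^{(n')}\le\xi^{(n)}+h$. Since $2h'\le h$, we obtain
\begin{equation}\label{eq:mono}
\xi^{(n')}+2h'\le\xi^{(n)}+2h.
\end{equation}

Now let $n_1:=1$, $n_{r+1}:=2n_r^2$ and $h_r:=2K/n_r$. Define
\[
F_{s,t}:=\inf_r\big(F^{(n_r)}_{s,t}+2h_r\big).
\]
By \eqref{eq:mono}, the variables $\xi^{(n_r)}_\sigma+2h_r$ decrease in $r$, and their limit is $F_{\sigma,\infty}$. Continuity from above and Lemma~\ref{lem:levels}(a) give the first relation in \eqref{eq:three}. For every $r$, we have
\[
U_t\le F_{s,t}\le F^{(n_r)}_{s,t}+2h_r,\qquad S_s\le F_{s,s}\le S_s+4h_r.
\]
So the other two relations hold with $\eps=4h_r$ for every $r$, and hence with $\eps=0$. Optionality is preserved under countable infima. Conclude as in (c).
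\end{proof}

\subsection{Proofs of the Dual Representations}

\begin{proof}[Proof of Theorem \ref{th:cont}]
\emph{Step 1: Continuation values.} Put $R^{L+1}:=0$. For $k=L,\dots,1$, let $U^k:=H^k+R^{k+1}$, let $S^k$ be the process that Proposition~\ref{prop:one} assigns to $U^k$, and let
\[
R^k_\sigma:=\rho_\sigma\big(S^k_{\sigma+\delta_k}\big).
\]
We must check that this defines an optional r.u.s.c.\ process; then (R) holds for $U^{k-1}$ and the recursion can continue. If $\delta_k=0$, then $R^k=S^k$. Let $\delta_k>0$ and $\sigma_n\downarrow\sigma$. On $\{\sigma_n\le\sigma+\delta_k\}$, locality, (C3) and Proposition~\ref{prop:one}(b) give
\[
\rho_{\sigma_n}\big(S^k_{\sigma_n+\delta_k}\big)=\rho_{\sigma_n}\Big(\rho_{\sigma+\delta_k}\big(S^k_{\sigma_n+\delta_k}\big)\Big)\le\rho_{\sigma_n}\big(S^k_{\sigma+\delta_k}\big).
\]
These events increase to $\Omega$, and the right side tends to $\rho_\sigma(S^k_{\sigma+\delta_k})$. So Lemma~\ref{lem:DL} applies.

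\emph{Step 2: $R^1=Y$.} We show by backward induction that $R^k_\sigma$ is the value of \eqref{eq:contproblem} with the rights $k,\dots,L$ and $\tau_{k-1}=\sigma$. We show at the same time that, for any $\eta>0$, a single stopping vector attains this value to within $\eta$ almost surely. For any admissible vector,
\[
\rho_\sigma\Big(\sum_{j\ge k}H^j_{\tau_j}\Big)=\rho_\sigma\Big(H^k_{\tau_k}+\rho_{\tau_k}\Big(\sum_{j>k}H^j_{\tau_j}\Big)\Big)\le\rho_\sigma\big(\rho_{\sigma+\delta_k}(U^k_{\tau_k})\big)\le R^k_\sigma.
\]
Choose $\tau_k$ by Proposition~\ref{prop:one}(a) at $\sigma+\delta_k$, and the later times by the induction hypothesis at $\tau_k$. Each inequality then loses at most $\eta/2$.

\emph{Step 3: Parts (ii) and (iii).} Let $\widetilde N^k$ be the field of Proposition~\ref{prop:one} for $U^k$, with accuracy $\eps/L$. In case (iii), take $\eps=0$. Define
\[
N^k_{s,t}:=S^k_{s+\delta_k}-R^k_s+\widetilde N^k_{s+\delta_k,t},\qquad t\ge s+\delta_k.
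\]
The second identity in \eqref{eq:field} follows from (C4). For the first, (C3) gives
\[
\rho_\sigma(N^k_{\sigma,\infty})=\rho_\sigma\big(S^k_{\sigma+\delta_k}-R^k_\sigma\big)=0.
\]
So $\bN\in\mathcal N$. By \eqref{eq:one}, pathwise and for all $s$,
\[
\Big|\sup_{t\ge s+\delta_k}\big(H^k_t+R^{k+1}_t-N^k_{s,t}\big)-R^k_s\Big|\le\frac{\eps}{L}.
\]
The dual payoff is $\Theta^1_\sigma$, where $\Theta^{L+1}:=0$ and
\[
\Theta^k_s:=\sup_{t\ge s+\delta_k}\big(H^k_t+\Theta^{k+1}_t-N^k_{s,t}\big).
\]
Backward induction gives $|\Theta^k_s-R^k_s|\le(L-k+1)\eps/L$ for all $s$. Take $k=1$ and use Step 2.

\emph{Step 4: Part (i).} Let $\bN\in\mathcal N$ be arbitrary. For an admissible stopping vector, put $G:=\sum_kN^k_{\tau_{k-1},\tau_k}$. By \eqref{eq:field}, the $k$th summand is $\F_{\tau_k}$-measurable and is mapped to $0$ by $\rho_{\tau_{k-1}}$. Applying $\rho_{\tau_{L-1}},\dots,\rho_{\tau_0}$ in turn gives $\rho_\sigma(G)=0$. Therefore
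\[
\rho_\sigma\Big(\sum_kH^k_{\tau_k}\Big)\le\rho_\sigma\big(\Theta_\sigma(\bN)+G\big)\le\hr_\sigma\big(\Theta_\sigma(\bN)\big).
\]
For the fields of Step 3, the right side is at most $\hr_\sigma(Y_\sigma+\eps)=Y_\sigma+\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Let $N$ be as in Proposition~\ref{prop:one} with $U=H$, and let $M:=\rho_\cdot(N_{\sigma,\infty})$. Then $M_\sigma=0$. By \eqref{eq:field} and optionality, $M=N_{\sigma,\cdot}$ pathwise on $[\sigma,\infty]$. So \eqref{eq:one} gives the almost sure statement. It follows that
\[
\rho_\sigma\Big(\sup_{t\ge\sigma}(H_t+M_\infty-M_t)\Big)\le\rho_\sigma(Y_\sigma+\eps+M_\infty)=Y_\sigma+\eps.
\]
Conversely, every $\rho$-martingale $M$ and every $\tau\ge\sigma$ satisfy $\rho_\sigma(H_\tau)=\rho_\sigma(H_\tau+M_\infty-M_\tau)$, by (C3) and (C4) at $\tau$.
\end{proof}

\subsection{The Counterexamples}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
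Let $\Omega=(0,\infty)$ carry the standard exponential law, and let $\zeta(\omega)=\omega$. Use the completed filtration generated by $1_{\{\zeta\le t\}}$. In this filtration, each stopping time $\tau$ satisfies $\tau\wedge\zeta=u\wedge\zeta$ for a constant $u\in[0,\infty]$, and then $\F_\tau=\F_u$.

Let $\rho_t(X)=X$ on $\{\zeta\le t\}$. On $\{\zeta>t\}$, let $\rho_t(X)$ be one of
\[
a_t(X):=\frac{\int_t^\infty X(\omega)e^{-\omega}\,d\omega+\esslimsup_{\omega\to\infty}X(\omega)}{1+e^{-t}},\qquad b_t(X):=\essinf_{\omega>t}X(\omega).
\]
Both are right-continuous in $t$, and direct substitution gives (C1)--(C4) at deterministic times. Since $\rho_\tau=\rho_u$, both define continuous-time DMUs. The first satisfies (P1) and (P2). The second is continuous from above.

When $L=1$, we associate with a field $N$ the claim $\xi:=\Theta_0(N)+N_{0,\infty}$. By \eqref{eq:field} and $\Theta_0(N)\ge H_t-N_{0,t}$,
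\begin{equation}\label{eq:dom}
\rho_0(\xi)\le\hr_0(\Theta_0(N)),\qquad\rho_t(\xi)\ge H_t\quad\text{for each }t\in[0,\infty].
\end{equation}

(i) Use $a$, and let $H_t:=1_{\{t<\zeta\}}/(1+e^{-t})$. A stopping time has value $1/2$ if $u<\infty$ and value $0$ otherwise. So $Y_0=1/2$. By \eqref{eq:dom}, $\xi\ge0$ and $(1+e^{-t})a_t(\xi)\ge1$ for all $t<\infty$. Letting $t\to\infty$ gives $\esslimsup\xi\ge1$. In particular, $\xi$ has positive integral. Hence $\hr_0(\Theta_0(N))\ge a_0(\xi)>1/2$ for every field.

(ii) Use $b$, and let $H_t:=1_{\{0<t<\zeta\}}$. Every stopping time collects $0$ with positive probability, so $Y_0=0$. By \eqref{eq:dom}, $b_t(\xi)\ge1$ for all $t>0$. Hence $\hr_0(\Theta_0(N))\ge b_0(\xi)\ge1$ for every field.

(iii) Use $b$. Let $w:[0,\infty)\to[0,1]$ be right-continuous, and put
\[
H^2_t:=w(t)1_{\{t<\zeta\}},\qquad H^1_t:=1_{\{\zeta\le t\wedge1\}}-H^2_t.
\]
Let $\tau_1\le\tau_2$ have constants $u_1\le u_2$. If $u_1=u_2$, the total reward vanishes on $\{\zeta>1\}$. Otherwise it equals $-w(u_1)\le0$ on $\{u_1<\zeta<u_2\}$. Since $\tau_1=\tau_2=0$ yields $0$, we get $Y_0=0$.

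Let $M^1,M^2$ be real-valued adapted processes with $M^k_0=0$ and $M^k_s=\rho_s(M^k_t)$ for $s\le t$. The formula for $b$ gives this a meaning even for unbounded processes. On $\{\zeta>t\}$, $M^k_t$ equals a constant $\mu_k(t)$, and $\mu_k$ is nondecreasing. Suppose that the fields $M^k_t-M^k_s$ give $\Theta_0\le c$ for some $c\in[0,1)$.

The choice $t_1=t_2=1$ shows that $M^1_1\ge1-c>0$ on $\{\zeta\le1\}$. As $\essinf M^1_1=0$, we must have $\mu_1(1)=0$. Thus $\mu_1=0$ on $[0,1]$. Evaluating the dual payoff on $\{\zeta>1\}$ now gives
\[
w(t)-w(s)\le c+\mu_2(t)-\mu_2(s),\qquad0\le s\le t\le1.
\]
For $c=0$, this forces $w$ to have finite variation on $[0,1]$. So the exact representation fails for a continuous $w$ of infinite variation. If instead $w$ oscillates between $0$ and $1$ infinitely often as $t\uparrow1$, then $\mu_2$ gains at least $1-c$ on each upcrossing. This contradicts $\mu_2(1)<\infty$ for every $c<1$, so the approximate representation fails as well.
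\end{proof}

\end{document}
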